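\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\cf}{cf}

\begin{document}

\title{Free sets and the continuum function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03E05, 03E35, 03E02}
\keywords{Set mappings, free sets, cardinal arithmetic}

\begin{abstract}
We determine how much cardinal arithmetic is needed for set mappings on $k$-tuples to have infinite free sets. Put $\lambda_0=\mu$, $\lambda_1=\mu^+$ and $\lambda_{k+2}=(\lambda_{k+1}+2^{\lambda_k})^+$. Let $\mu$ be regular and uncountable and $\lambda<\mu^{+\omega}$. If $\lambda\geq\lambda_k$, then every set mapping $f\colon[\lambda]^k\to[\lambda]^{<\mu}$ has an infinite free set. If $\lambda<\lambda_k$, then a counterexample is consistent, with any prescribed continuum function on $[\mu,\lambda]$. For arbitrarily large finite free sets, and now also for $\mu=\omega$, the corresponding threshold lies between $\lambda_{k-2}$ and $\lambda_{k-2}^{++}$. This extends Hajnal's theorem on triples, and the counterexamples of Komj\'ath--Shelah and Mohsenipour--Shelah on pairs and 4-tuples, to every $k$.
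\end{abstract}
\maketitle

\section{Introduction}

A set mapping on $k$-tuples is a function $f\colon[\lambda]^k\to[\lambda]^{<\mu}$ whose value at $S$ is disjoint from $S$. A set $H\subset\lambda$ is free if no $f(S)$ with $S\in[H]^k$ meets $H$. The relation $(\lambda,k,\mu)\to\nu$ says that every such $f$ has a free set of size $\nu$. By the theorem of Kuratowski and Sierpi\'nski, $(\lambda,k,\mu)\to k+1$ holds exactly when $\lambda\geq\mu^{+k}$. The theorem of Erd\H os and Hajnal gives a free set of size $\mu^+$ when $\lambda>\exp_{k-1}(\mu)$, where $\exp_{k-1}$ is the exponential iterated $k-1$ times (see \cite{eh} and \cite[Section 45]{ehmr}). So under GCH the single cardinal $\mu^{+k}$ is the threshold both for finite and for infinite free sets.

Later work has asked how much of this survives without GCH. Hajnal and M\'at\'e \cite{hm} for $k=2$, and Hajnal \cite[Section 46]{ehmr} for $k=3$, obtained arbitrarily large finite free sets on $\mu^{+k}$ in ZFC. Komj\'ath \cite{ko} forced a set mapping on the pairs of $\omega_2$ with no infinite free set. Komj\'ath and Shelah \cite{ks} did this on every $\mu^{+n}$, and they also forced a set mapping on the 4-tuples of $\mu^{+n}$ whose free sets have bounded finite size. Mohsenipour and Shelah \cite{ms} lowered that bound by a new construction, and Gillibert and Wehrung \cite{gw} gave ZFC lower bounds for it. In all of these forcing constructions $2^\mu\geq\lambda$. Thus the known counterexamples lie below the first exponential, while the Erd\H os--Hajnal theorem begins above the $(k-1)$-st.

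\begin{question}\label{q}
Fix $k$, $\mu$ and the continuum function. For which $\lambda$ must every set mapping $f\colon[\lambda]^k\to[\lambda]^{<\mu}$ have an infinite free set? For which $\lambda$ must it have arbitrarily large finite free sets?
\end{question}

We study this question for regular $\mu$ and $\lambda<\mu^{+\omega}$, the range of \cite{ks,ms}. The answer is given by the cardinals $\lambda_k=\lambda_k(\mu)$, where
\[
\lambda_0=\mu,\qquad \lambda_1=\mu^+,\qquad \lambda_{k+2}=\bigl(\lambda_{k+1}+2^{\lambda_k}\bigr)^+ .
\]
For example, $\lambda_2=(2^\mu)^+$ and $\lambda_3=\max\{(2^\mu)^{++},(2^{\mu^+})^+\}$. Under GCH we have $\lambda_k=\mu^{+k}$. In general the exponentials in $\lambda_k$ are nested only $\lfloor k/2\rfloor$ deep.

For uncountable $\mu$ we answer the first half of Question \ref{q} completely. The relation $(\lambda,k,\mu)\to\omega$ holds if $\lambda\geq\lambda_k$, and every continuum function is realized in a model where it fails for $\lambda<\lambda_k$. So for infinite free sets about half of the Erd\H os--Hajnal exponentials can be dropped, and not even one further successor can be saved. We answer the second half up to two successors, for all regular $\mu$ including $\omega$: the cardinal $\lambda_{k-2}^{++}$ always suffices, and consistently no $\lambda<\lambda_{k-2}$ does. The positive statement for $k=3$ is Hajnal's theorem, and the negative one for $k=4$ is the theorem of Komj\'ath and Shelah. The gap of two successors, and infinite free sets for $\mu=\omega$, are not settled here.

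Section \ref{smain} states the main theorems and constructs the set mappings without infinite free sets. We use the rank functions of \cite[Theorem 2]{ks}. The new difficulty is that the forcing may have to be smaller than $\lambda$, so we force with isomorphism types of tuples instead of the tuples themselves. In Section \ref{sfinite} we obtain finite bounds by adding a coding device to the forcing of \cite{ms}. Both constructions are in the spirit of the stepping-up lemma \cite{ehr}, but they gain two coordinates for each exponential. Section \ref{szfc} contains the ZFC results. Their proof is a canonization argument of the kind introduced in \cite{ehr}. Shelah \cite{sh} sharpened such arguments and applied them to free subsets, and we do not claim that saving exponentials in this way is a new idea. What we need is a version that wastes no successor. Section \ref{ssmall} discusses small $k$ and the remaining questions.

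\medskip
\noindent\textbf{Notation.} We write $x<W$ if the ordinal $x$ is below every element of $W$, and $A<W$ if this holds for all $x\in A$. Both are vacuous for $W=\emptyset$. The phrase ``$x<W$ in $Y$'' means in addition that $\{x\}\cup W\subset Y$. A forcing is $(<\nu)$-complete if decreasing sequences of length less than $\nu$ have lower bounds.

\section{The Main Theorems}\label{smain}

\begin{theorem}\label{zfc}
Let $\mu$ be an infinite regular cardinal and $k\geq1$.
\begin{itemize}
\item[(a)] If $\mu>\omega$ and $\lambda_k(\mu)<\mu^{+\omega}$, then $(\lambda_k(\mu),k,\mu)\to\omega$.
\item[(b)] If $k\geq2$ and $\lambda_{k-2}(\mu)<\mu^{+\omega}$, then $(\lambda_{k-2}(\mu)^{++},k,\mu)\to m$ for every $m<\omega$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{con}
Assume GCH. Let $\sigma$ be an infinite regular cardinal, $n<\omega$ and $I=\{\sigma,\sigma^+,\dots,\sigma^{+n}\}$. Let $\Phi$ be a nondecreasing cardinal-valued function on $I$ with $\cf\Phi(\nu)>\nu$. Then there is a $(<\sigma)$-complete forcing which preserves cofinalities and forces that $2^\nu=\Phi(\nu)$ for all $\nu\in I$, and that for all $\mu\leq\lambda$ in $I$ and all $k\geq1$:
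\begin{itemize}
\item[(a)] if $\mu>\omega$ and $\lambda<\lambda_k(\mu)$, then $(\lambda,k,\mu)\nrightarrow\omega$;
\item[(b)] if $k\geq2$ and $\lambda<\lambda_{k-2}(\mu)$, then $(\lambda,k,\mu)\nrightarrow m$ for some $m<\omega$.
\end{itemize}
\end{theorem}

\begin{corollary}
In the model of Theorem \ref{con}, for all uncountable $\mu\leq\lambda$ in $I$ and all $k\geq1$,
\[
(\lambda,k,\mu)\to\omega\quad\text{if and only if}\quad\lambda\geq\lambda_k(\mu).
\]
\end{corollary}

This equivalence is not a theorem of ZFC. After adding Cohen reals to a model of GCH, each set mapping with $\mu$ regular and uncountable is covered by one from the ground model. So $(\mu^{+k},k,\mu)\to\omega$ still holds, however large $2^\mu$ has become.

Theorem \ref{zfc} is proved in Section \ref{szfc}. We now set up the iteration for Theorem \ref{con}. A \emph{step at level} $\nu\in I$ is a $(<\nu)$-complete, $\nu^+$-c.c.\ forcing of size at most $\Phi(\nu)$. Our forcing is a finite iteration of steps whose levels never increase. Each step preserves cofinalities. As long as only levels $\geq\nu$ have been used, there are no new sequences of length less than $\nu$, and so
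\begin{equation}\label{arith}
\theta^{<\nu}=\theta\quad\text{for all }\theta\geq\nu\text{ in }I.
\end{equation}
At each level $\nu$ we include the step which adds $\Phi(\nu)$ Cohen subsets of $\nu$. The equation $\Phi(\nu)^\nu=\Phi(\nu)$ holds after the steps of level above $\nu$. Each later step is $\nu^+$-c.c.\ and has size at most $\Phi(\nu)$, so it preserves this equation, by counting nice names. Hence $2^\nu=\Phi(\nu)$ in the end.

For $\mu,\lambda\in I$, the truth of $\lambda<\lambda_k(\mu)$ depends only on the continuum function on $I$, so it is known in advance. In this section and the next we compute $\lambda_k(\mu)$ with $\Phi(\nu)$ in place of $2^\nu$, putting $\Phi(\nu)=\Phi(\sigma^{+n})+\nu^+$ above $I$.

A counterexample $f$ on $k$-tuples gives one on $(k+1)$-tuples, namely $S\mapsto\bigcup\{f(T):T\in[S]^k\}\setminus S$. So only finitely many set mappings are needed. Each will be added by finitely many steps of decreasing levels. These constructions use nothing about the current model except \eqref{arith} at the current level, and what they achieve persists to extensions with the same cardinals. They can therefore be merged into one iteration, and we may describe them separately.

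\begin{definition}
Let $r\geq0$. A function $F\colon[\lambda]^r\to\mathcal P(\lambda)$ is \emph{catching} if $F(W)<W$ for all $W$, and every infinite subset of $\lambda$ contains some $x$ and $W$ with $x\in F(W)$.
\end{definition}

For $r\geq1$ a catching function is a set mapping with no infinite free set. Being catching means that a certain tree of finite increasing sequences is well founded, so it persists to extensions. By Ramsey's theorem, every infinite set then has an infinite subset in which $x\in F(W)$ for \emph{all} $x<W$.

Suppose that $F\colon[\lambda]^r\to[\lambda]^{\leq\kappa}$ is catching, where $\kappa$ is infinite. Fix injections $e_W\colon F(W)\to\kappa$. If $x\in F(W)$, we call $e(\{x\}\cup W)=e_W(x)$ the \emph{code} of $\{x\}\cup W$. Thus $e$ is a partial function on $[\lambda]^{r+1}$. If $T\in[\lambda]^{r+1}$ has a code and $W$ consists of its first $r$ elements, put
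\[
G(T)=\{x\in F(W): x<T,\ e_W(x)\leq e(T)\}.
\]
Otherwise put $G(T)=\emptyset$. Clearly $|G(T)|<\kappa$. Call $Y\subset\lambda$ \emph{tight} if all its $(r+1)$-subsets have codes and $x\in G(T)$ for all $x<T$ in $Y$. Subsets of tight sets are tight. The next argument occurs for $r=1$ in \cite{ks}.

\begin{lemma}\label{shift}
Every infinite subset of $\lambda$ has an infinite tight subset. In particular, $G\colon[\lambda]^{r+1}\to[\lambda]^{<\kappa}$ is catching.
\end{lemma}

\begin{proof}
Take a subset of order type $\omega$ in which all $(r+1)$-sets have codes. By Ramsey's theorem we may assume that the inequality $e\{x_0,\dots,x_r\}\leq e\{x_1,\dots,x_{r+1}\}$ holds for all $x_0<\dots<x_{r+1}$ in it, or for none. The second case gives an infinite decreasing sequence of ordinals.
\end{proof}

So one more coordinate lowers the size of the values by one cardinal. The heart of the proof is that two more coordinates can lower it by a whole exponential.

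\begin{lemma}\label{types}
Let $\omega<\mu<\kappa$ be in $I$, with $\kappa\leq\Phi(\mu)$. Suppose that only levels $\geq\kappa$ have been used so far, and that $F\colon[\lambda]^r\to[\lambda]^{\leq\kappa}$ is catching. Then one step at each level $\nu$ with $\mu\leq\nu<\kappa$ adds a catching function $f\colon[\lambda]^{r+2}\to[\lambda]^{<\mu}$.
\end{lemma}

\begin{proof}
Let $e$ and $G$ be as above. For finite $Y$, let $C(Y)$ be the least superset of $Y$ closed under $G$. Since $\kappa$ is regular and uncountable, $|C(Y)|<\kappa$. If $Y$ is finite and tight and $|Y|\geq r+1$, its \emph{type} $t(Y)$ is the isomorphism type of
\[
\bigl(C(Y),<,Y,e|_{[C(Y)]^{r+1}}\bigr),
\]
where isomorphisms must preserve the values of $e$. There are at most $\kappa^{<\kappa}=\kappa$ types. They have two properties.
\begin{itemize}
\item[(T1)] The type $t(Y)$ determines $|Y|$. It also determines the type of each subset of size at least $r+1$, and the code of each subset of size $r+1$, given the position of that subset in $Y$.
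\item[(T2)] Suppose that $x\in Y$ has at least $r+1$ elements of $Y$ above it, and that $W\in[Y]^r$ lies above $x$. Then $t(Y)$ is determined by $t(Y\setminus\{x\})$, the position of $W$ in $Y\setminus\{x\}$, and $e_W(x)$.
\end{itemize}
The first holds because $G$ can be read off from $<$ and $e$. For the second, tightness gives $C(Y)=C(Y\setminus\{x\})$, and $x$ is the only element of this set below $W$ for which $\{x\}\cup W$ has the given code.

Let $K$ be the disjoint union of the set of types and the set $\kappa$ of codes. Call $s\subset K$ \emph{closed} if
\begin{itemize}
\item whenever $t(Y)\in s$, all the types and codes in (T1) belong to $s$;
\item in the situation of (T2), if $t(Y\setminus\{x\})\in s$ and $e_W(x)\in s$, then $t(Y)\in s$.
\end{itemize}
Intersections and increasing unions of closed sets are closed. Every $s\subset K$ is contained in a closed set of size at most $|s|+\aleph_0$.

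\medskip
\emph{Claim 1.} Let $s_0,s_1$ be closed, and let $Z$ be finite and tight with $|Z|\geq r+2$. If $t(S)\in s_0\cup s_1$ for all $S\in[Z]^{r+2}$, then $t(Z)\in s_0\cup s_1$.

\medskip
\emph{Proof of Claim 1.} Let $T$ consist of the last $r+1$ elements of $Z$, and let $W=T\setminus\{\max T\}$. Consider the type $t(T)$ and the codes $e_W(x)$ for $x\in Z\setminus T$. There are at least two of these objects. Any two of them come from a single $(r+2)$-subset of $Z$, namely $\{x\}\cup T$ or $\{x,x'\}\cup W$. So any two of them lie together in $s_0$ or together in $s_1$. It follows that they all lie in the same $s_i$. Adding the points of $Z\setminus T$ to $T$ one at a time, we get $t(Z)\in s_i$. This proves Claim 1.

\medskip
In the rest of the proof $S$ denotes a tight set of size $r+2$, and $K_0$ is the set of types of such sets. If $x<S$ and $\{x\}\cup S$ is tight, we write $e(x,S)$ for $e_W(x)$, where $W$ consists of the first $r$ elements of $S$. Call $D\colon K_0\to\mathcal P(\kappa)$ \emph{adequate} if every infinite tight set contains some $x<S$ with $e(x,S)\in D(t(S))$. Adequacy also persists to extensions, by absoluteness of well-foundedness.

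There is an adequate function with values of size less than $\kappa$: let $D(t(S))$ be the set of all $\xi\leq e(T)$, where $T$ consists of the first $r+1$ elements of $S$. It suffices to find an adequate $D$ with values of size less than $\mu$. For then we put
\[
f(S)=\{x<S:\{x\}\cup S\text{ is tight and }e(x,S)\in D(t(S))\},
\]
and let $f$ be empty on sets which are not tight. We have $|f(S)|<\mu$ because $e_W$ is injective, and $f$ is catching by Lemma \ref{shift}.

So let $\mu\leq\nu<\kappa$ and suppose that $D$ is adequate with values of size at most $\nu$. We define a step at level $\nu$ which adds an adequate function with values of size less than $\nu$. A condition in $\mathbb Q$ is a triple $p=\langle s,d,\varrho\rangle$ with the following properties.
\begin{itemize}
\item[(i)] $s\subset K$ is closed and $|s|<\nu$.
\item[(ii)] $d$ is a function on $s\cap K_0$, and $d(\tau)\subset D(\tau)\cap s$.
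\item[(iii)] Call a type $t(Y)\in s$ \emph{bad} if $|Y|\geq r+3$ and
\[
e(x,S)\in D(t(S))\setminus d(t(S))\quad\text{for all }x<S\text{ in }Y.
\]
Then $\varrho$ maps the bad types into $\nu$, and $\varrho(t(Y))<\varrho(t(Y\setminus\{\max Y\}))$ whenever $t(Y)$ is bad and $|Y|\geq r+4$.
\end{itemize}
By (T1), badness is a property of the type. The order is reverse inclusion in each coordinate. Taking unions shows that $\mathbb Q$ is $(<\nu)$-complete. By \eqref{arith}, $|\mathbb Q|\leq\kappa\leq\Phi(\nu)$.

\medskip
\emph{Claim 2.} Let $p_i=\langle s_i,d_i,\varrho_i\rangle$ for $i=0,1$, and let $a=s_0\cap s_1$. Suppose that $d_0,d_1$ agree on $a$, that $\varrho_0,\varrho_1$ agree on $a$, and that
\begin{equation}\label{root}
D(\tau)\cap(s_0\cup s_1)\subset a\quad\text{for all }\tau\in a\cap K_0.
\end{equation}
Then every closed $s\supset s_0\cup s_1$ of size less than $\nu$ is the first coordinate of a common extension of $p_0$ and $p_1$.

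\medskip
\emph{Proof of Claim 2.} Call the elements of $s_0\cup s_1$ \emph{old} and the other elements of $s$ \emph{new}. Let $d$ extend $d_0\cup d_1$, with $d(\tau)=D(\tau)\cap s$ for new $\tau$. A type in $s_i$ is bad for $d$ exactly when it is bad for $d_i$.

Let $t(Y)$ be new and bad. Put $x=\min Y$ and $Z=Y\setminus\{x\}$. For every $S\in[Z]^{r+2}$ the code $e(x,S)$ belongs to $s\cap D(t(S))$ but not to $d(t(S))$. Hence $t(S)$ is old. By Claim 1, $t(Z)$ is old, say $t(Z)\in s_0$.

Now let $S$ consist of the first $r+2$ elements of $Z$. We have $e(x,S)\notin s_0$, since otherwise closedness would give $t(Y)\in s_0$. In particular $t(\{x\}\cup S)\notin s_0$. If $t(\{x\}\cup S)$ were in $s_1$, then we would have $t(S)\in a$ and $e(x,S)\in D(t(S))\cap s_1$. By \eqref{root} this would put $e(x,S)$ in $s_0$. So $t(\{x\}\cup S)$ is new. Consequently every initial segment of $Y$ of size at least $r+3$ has a new bad type.

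Choose $\delta<\nu$ above all values of $\varrho_0$ and $\varrho_1$. Extend $\varrho_0\cup\varrho_1$ to the new bad types by
\[
\varrho(t(Y))=
\begin{cases}
\delta&\text{if }|Y|=r+3,\\
\varrho(t(Y\setminus\{\min Y\}))&\text{if }|Y|>r+3.
\end{cases}
\]
In the second case the type on the right is old and bad, so its rank is already defined. Along the initial segments of a set $Y$ of new bad type, $\varrho$ first takes the value $\delta$. After that it takes the old ranks of the initial segments of $Y\setminus\{\min Y\}$, which decrease. Thus (iii) holds, and Claim 2 is proved.

\medskip
\emph{Claim 3.} $\mathbb Q$ has the $\nu^+$-c.c.

\medskip
\emph{Proof of Claim 3.} Take $\nu^+$ conditions. As $\nu^{<\nu}=\nu$, we may assume that their first coordinates form a $\Delta$-system with root $a$. The set $\bigcup\{D(\tau):\tau\in a\cap K_0\}$ has size at most $\nu$. After discarding at most $\nu$ conditions, it meets each first coordinate only inside $a$. Then $d(\tau)\subset a$ for $\tau\in a\cap K_0$, so there are at most $\nu$ possibilities for the restrictions of $d$ and $\varrho$ to $a$. Two of the conditions therefore satisfy the hypotheses of Claim 2. This proves Claim 3.

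\medskip
Claim 2 with $p_0=p_1$ shows that any element of $K$ can be added to any condition. So the union $D'$ of the second coordinates of a generic filter is defined on all of $K_0$, and its values have size less than $\nu$. Suppose that some infinite tight set contains no $x<S$ with $e(x,S)\in D'(t(S))$. Since $D$ is adequate, Ramsey's theorem gives a subset of order type $\omega$ in which $e(x,S)\in D(t(S))$ for all $x<S$. Its finite initial segments of size at least $r+3$ have bad types, and their generic ranks form an infinite decreasing sequence of ordinals. This contradiction shows that $D'$ is adequate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{con}(a)]
We first note that for $k\geq2$,
\begin{equation}\label{unfold}
\lambda_k(\mu)\leq\max\bigl\{\lambda_{k-1}(\mu^+),\ \lambda_{k-2}(\Phi(\mu)^+)\bigr\}.
\end{equation}
Indeed, call the right side $m_k$, and put $m_0=\mu$ and $m_1=\mu^+$. This sequence is strictly increasing and satisfies $\Phi(m_i)<m_{i+2}$ for all $i$. The sequence $\langle\lambda_k(\mu):k<\omega\rangle$ is the least one which starts at $\mu$ and has these two properties.

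Fix $\lambda\in I$. We show by induction on $k\geq0$, for all uncountable $\mu\geq\sigma$, that if $\lambda<\lambda_k(\mu)$, then steps of decreasing levels $\geq\mu$ add a catching function $[\lambda]^k\to[\lambda]^{<\mu}$.

If $\lambda<\mu$, the function $F(W)=\{x<\lambda:x<W\}$ works without forcing. This covers $k=0$. Let $\mu\leq\lambda$ and $k\geq1$. If $\lambda<\lambda_{k-1}(\mu^+)$, apply the induction hypothesis and then Lemma \ref{shift} with $\kappa=\mu$.

Otherwise $k\geq2$ and $\mu<\lambda$, and \eqref{unfold} gives $\lambda<\lambda_{k-2}(\Phi(\mu)^+)$. Put $\kappa=\min\{\Phi(\mu),\lambda\}$. Then $\mu<\kappa\in I$ and $\lambda<\lambda_{k-2}(\kappa^+)$. By the induction hypothesis, steps of level above $\kappa$ add a catching function $[\lambda]^{k-2}\to[\lambda]^{\leq\kappa}$. Now apply Lemma \ref{types}.
\end{proof}

\section{Finite Bounds on Free Sets}\label{sfinite}

We keep the setting of Theorem \ref{con}. For $\kappa\in I$, let $\kappa^-$ be the predecessor of $\kappa$ if $\kappa>\sigma$, and let $\sigma^-=\sigma$. If $\rho$ is an ordinal-valued function on pairs and $S$ is finite with $|S|\geq2$, we write $\rho(S)$ for the maximum of $\rho$ on $[S]^2$.

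Without the functions $g_\gamma$, the next lemma is essentially the inductive step of the main forcing construction of \cite{ms}. These functions let us code a set which depends on all of $S$ by a map which depends on only one pair from $S$.

\begin{lemma}\label{rho}
Let $\kappa\leq\theta$ be in $I$, with $\kappa^{<\kappa}=\kappa$ and $\theta^{<\kappa}=\theta$. Let $F\colon[\theta]^{<\omega}\to[\theta]^{\leq\kappa}$. There is a $(<\kappa)$-complete, $\kappa^+$-c.c.\ forcing of size $\theta$ which adds functions $\rho\colon[\theta]^2\to\kappa$ and $g_\gamma\colon\theta\to\kappa^-$ $(\gamma<\kappa)$ with the following property. For every finite $S\subset\theta$ with $|S|\geq2$, the set
\[
N(S)=\{x\in F(S):\rho(S\cup\{x\})=\rho(S)\}
\]
has size less than $\kappa$, and $g_{\rho(S)}$ is injective on it.
\end{lemma}

\begin{proof}
Here $S$ ranges over finite sets with at least two elements. A condition $p$ consists of a set $s\in[\theta]^{<\kappa}$, an ordinal $\delta<\kappa$, and functions $\rho\colon[s]^2\to\delta$ and $g_\gamma\colon s\to\kappa^-$ $(\gamma<\delta)$. We require that for every $S\subset s$ the function $g_{\rho(S)}$ be injective on
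\[
N^p(S)=\{x\in F(S)\cap s:\rho(S\cup\{x\})=\rho(S)\}.
\]
A condition $q$ extends $p$ if it extends all the data of $p$ and $N^q(S)=N^p(S)$ for all $S\subset s$. The forcing has size $\theta$, and taking unions shows that it is $(<\kappa)$-complete.

Suppose that $p_0,p_1$ have the same $\delta$ and agree on $a=s_0\cap s_1$, and that $F(S)\cap(s_0\cup s_1)\subset a$ for all $S\subset a$. We show that they are compatible. Take their union, and give the value $\rho=\delta$ to every pair with one point in $s_0\setminus a$ and one in $s_1\setminus a$. Let $g_\delta\colon s_0\cup s_1\to\kappa^-$ be any injection, and replace $\delta$ by $\delta+1$.

If $S$ lies in neither $s_i$, then $\rho(S)=\delta$, so the injectivity requirement holds for $S$. Now let $S\subset s_0$ and $x\in s_1\setminus a$. If $S\subset a$, then $x\notin F(S)$. If not, then $\rho(S\cup\{x\})=\delta>\rho(S)$. So $N^{p_0}(S)$ gains no new point. The same holds for $p_1$, and we have a common extension.

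The chain condition follows as in Claim 3 above, because $\bigcup\{F(S):S\subset a\}$ has size at most $\kappa$. Amalgamating with a condition whose set $s$ is a singleton adds any given point, and $\delta$ can be increased by adding constant functions $g_\gamma$. So the generic functions are total, and $N(S)=N^p(S)$ for any $p$ in the generic filter which contains $S$.
\end{proof}

\begin{definition}
A function $c\colon[\theta]^{<\omega}\to[\theta]^{<\mu}$ has \emph{width at most $h$} if every sufficiently long finite sequence of distinct elements of $\theta$, listed in any order, has a term $x$ with the following property. For some set $S$ consisting of $u$ terms before $x$ and $v$ terms after $x$, we have
\[
x\in c(S),\qquad u,v\leq h,\qquad u+v\leq h+2.
\]
\end{definition}

This property persists to extensions. Replacing $c(S)$ by $\bigcup_{S'\subset S}c(S')$, we may always assume that $c$ is monotone.

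\begin{theorem}\label{width}
Let $\mu\leq\theta$ be in $I$, and let $\theta<\lambda_h(\mu)$. Then finitely many steps of decreasing levels $\leq\theta$ add a function $c\colon[\theta]^{<\omega}\to[\theta]^{<\mu}$ of width at most $h$.
\end{theorem}

\begin{proof}
We use induction on $h\geq1$. If $h=1$, then $\theta=\mu$, and $c(S)=\{x:x<y\text{ for some }y\in S\}$ works. Let $h\geq2$. By the induction hypothesis we may assume that $\theta\geq\lambda_{h-1}$.

\medskip
\underline{Case 1}: $\theta=\lambda_{h-1}$. Then $\theta=\nu^+$ with $\mu\leq\nu<\lambda_{h-1}$. Take $c'$ on $\nu$ of width at most $h-1$, and fix injections $e_z\colon z\to\nu$ for $z<\theta$. For nonempty $S$ with $z=\max S$, put
\[
c(S)=\{x<z:e_z(x)\in c'(e_z[S\setminus\{z\}])\}.
\]
In a long sequence, the largest term $z$ has many terms on one side of it. Apply the property of $c'$ to their images under $e_z$, and add $z$ to the resulting set. This increases one of $u,v$ by one, so $c$ has width at most $h$.

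\medskip
\underline{Case 2}: $\theta>\lambda_{h-1}$. Put $\kappa=\lambda_{h-2}$. Then $\kappa<\theta\leq\Phi(\kappa)$. Apply Lemma \ref{rho} at each level from $\theta$ down to $\kappa$. Start with $F(S)=\theta$, and use the function $N$ from one level as the function $F$ for the next, with empty values on sets of size less than 2. These forcings have size $\theta\leq\Phi(\kappa)$, so they are steps. We obtain functions $\rho_\eta$ for the cardinals $\eta\in[\kappa,\theta]$, and from the last level functions $g_\gamma\colon\theta\to\kappa^-$. For $|S|\geq2$ the set
\[
N(S)=\{x<\theta:\rho_\eta(S\cup\{x\})=\rho_\eta(S)\text{ for all }\eta\}
\]
has size less than $\kappa$, and $g_{\rho_\kappa(S)}$ is injective on it.

We next use the Ramsey argument of \cite{ms}. Given a long sequence, colour each triple of its terms by recording, for each $\eta$, a pair of the triple on which $\rho_\eta$ is largest: the first two terms, the last two, or the outer two. Pass to a long homogeneous subsequence $y_1,\dots,y_\ell$. For each $\eta$ and each set $S$ of at least two of its terms, $\rho_\eta(S)$ is then attained on the first two, the last two, or the outer two terms of $S$, according to the colour. To see this, let $S$ be $w_1,\dots,w_t$ in the order of the sequence, and let $i<j$. For the first colour,
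\[
\rho_\eta\{w_i,w_j\}\leq\rho_\eta\{w_1,w_i\}\leq\rho_\eta\{w_1,w_2\}\quad\text{if }i>1,
\]
and $\rho_\eta\{w_1,w_j\}\leq\rho_\eta\{w_1,w_2\}$. The second colour is symmetric. For the third,
\[
\rho_\eta\{w_i,w_j\}\leq\rho_\eta\{w_1,w_j\}\leq\rho_\eta\{w_1,w_t\}.
\]
It follows that within this subsequence
\begin{equation}\label{middle}
x\in N(S)\quad\text{whenever $S$ has at least two terms on each side of }x.
\end{equation}
If $h=2$, then $\kappa=\mu$, and $c=N$ works.

Suppose that $h\geq3$. Then $\mu\leq\kappa^-<\lambda_{h-2}$. By the induction hypothesis, steps of level below $\kappa$ add a monotone $c'$ on $\kappa^-$ of width at most $h-2$. For $|S|\geq2$ and $\gamma=\rho_\kappa(S)$, put
\[
c(S)=\{x\in N(S):g_\gamma(x)\in c'(g_\gamma[S])\}.
\]
This set has size less than $\mu$, because $g_\gamma$ is injective on $N(S)$.

Return to the homogeneous subsequence. Put $E=\{y_1,y_2,y_{\ell-1},y_\ell\}$ and $\gamma=\rho_\kappa(\{y_1,\dots,y_\ell\})$. Some pair $P\subset E$ has $\rho_\kappa(P)=\gamma$. By \eqref{middle}, the terms $y_3,\dots,y_{\ell-2}$ lie in $N(E)$, so their images under $g_\gamma$ are distinct. If $\ell$ is large enough, we find among them a term $x$ and a set $S'$, with $u'$ terms before $x$ and $v'$ after it, such that
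\[
g_\gamma(x)\in c'(g_\gamma[S']),\qquad u',v'\leq h-2,\qquad u'+v'\leq h.
\]
Form $S$ from $S'\cup P$ by adding as few elements of $E$ as are needed to have at least two terms on each side of $x$. Then $\rho_\kappa(S)=\gamma$, and $x\in N(S)$ by \eqref{middle}. Hence $x\in c(S)$.

If $P$ has $i$ terms before $x$, then $S$ has $u=\max\{2,u'+i\}$ terms before $x$ and $v=\max\{2,v'+2-i\}$ terms after it. So $u,v\leq h$. If one of $u,v$ equals 2, this gives $u+v\leq h+2$. Otherwise $u+v=u'+v'+2\leq h+2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{con}(b)]
Apply Theorem \ref{width} with $\theta=\lambda$ and $h=k-2$, taking $c$ monotone. Put $f(S)=c(S)\setminus S$ for $S\in[\lambda]^k$. Every sufficiently large finite set contains $x$ and $S'$ with $x\in c(S')\setminus S'$ and $|S'|\leq k$. Enlarging $S'$ within this set to a $k$-set which omits $x$ shows that the set is not free.
\end{proof}

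\section{Free Sets in ZFC}\label{szfc}

From now on $\lambda_k(\mu)$ has its original meaning.

\begin{definition}
A sequence $\kappa_0<\dots<\kappa_k$ of infinite cardinals is a \emph{good chain} if for every $i\leq k-2$ we have $2^{\kappa_i}<\kappa_{i+2}$, and $([\kappa_{i+1}]^{\kappa_i},\subset)$ has a cofinal subset of size $\kappa_{i+1}$.
\end{definition}

The covering condition is automatic if $\kappa_{i+1}<\kappa_i^{+\omega}$, by induction on the number of successors. So $\lambda_0(\mu),\dots,\lambda_k(\mu)$ is a good chain when $\lambda_k(\mu)<\mu^{+\omega}$.

\begin{lemma}\label{polar}
Let $\kappa_0<\dots<\kappa_k$ be a good chain. Let $J\leq\omega$ with $J<\cf\kappa_0$, and let $B$ be the union of pairwise disjoint sets $B_j$ $(j<J)$ of size $\kappa_k$. For every $f\colon[B]^{<\omega}\to[B]^{<\kappa_0}$ there are $x_j\in B_j$ such that
\[
x_i\notin f\{x_j:j\in u\}
\]
whenever $u\subset J\setminus\{i\}$ is finite and has at most $k$ elements above $i$.
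\end{lemma}

\begin{proof}
Write $B_{<j}=\bigcup_{i<j}B_i$. Call a set \emph{$0$-small} if it is finite, and \emph{$(l+1)$-small} if it has size at most $\kappa_l$. We prove a stronger statement by induction on $k$. Suppose that for each $j$ and each $k$-small $A\subset B_{<j}$ we are given a set $E_j(A)\subset B_j$ of size $\kappa_k$, and that $E_j(A)\supset E_j(A')$ whenever $A\subset A'$. Then we can also arrange that $x_j\in E_j(\{x_i:i<j\})$ for all $j$.

For $k=0$, choose $x_j\in E_j(\{x_i:i<j\})$ outside $f(S)$ for all $S\subset\{x_i:i<j\}$.

Let $k>0$. For $(k-1)$-small $A\subset B_{<j}$ and $y,z\in B_j$, put $y\equiv_Az$ if
\[
f(S\cup\{y\})\cap A=f(S\cup\{z\})\cap A\quad\text{for all finite }S\subset A.
\]
The number of classes is finite if $k=1$, and at most $2^{\kappa_{k-2}}$ otherwise. In both cases there is a bound $\chi<\kappa_k$ which does not depend on $A$.

By recursion on $j$ we choose a point $z_j\in B_j$ and a set $B'_j\subset B_j$ of size $\kappa_{k-1}$. The set $B'_{<j}$ is $k$-small, so $E=E_j(B'_{<j})$ is defined. Let $\mathcal A$ be a family of size at most $\kappa_{k-1}$ which is cofinal among the $(k-1)$-small subsets of $B'_{<j}$. Discard each point of $E$ whose $\equiv_A$-class meets $E$ in fewer than $\kappa_{k-1}$ points for some $A\in\mathcal A$. At most $\kappa_{k-1}\cdot\chi<\kappa_k$ points are discarded. Let $z_j$ be one that remains. Choose $B'_j\subset E$ of size $\kappa_{k-1}$ which contains $\kappa_{k-1}$ points of the $\equiv_A$-class of $z_j$ for each $A\in\mathcal A$.

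For $(k-1)$-small $A\subset B'_{<j}$, put
\[
E'_j(A)=\{y\in B'_j:y\equiv_Az_j\}.
\]
These sets decrease as $A$ grows. They have size $\kappa_{k-1}$, since $\mathcal A$ is cofinal. On the finite subsets of $B'=\bigcup_jB'_j$ define
\[
f'(S)=B'\cap\Bigl(f(S)\cup\bigcup_{j<J}f(S\cup\{z_j\})\Bigr).
\]
This set has size less than $\kappa_0$, because $J<\cf\kappa_0$. Apply the induction hypothesis to $B'_j$, $E'_j$ and $f'$ to get points $x_j$. We have $x_j\in B'_j\subset E_j(B'_{<j})\subset E_j(\{x_i:i<j\})$, as required.

Let $u$ be as in the statement. If it has fewer than $k$ elements above $i$, the conclusion follows from the one for $f'$. Otherwise put $j=\max u$, $A=\{x_l:l<j\}$ and $S=\{x_l:l\in u\setminus\{j\}\}$. Then $x_i\in A$, $S\subset A$ and $x_j\equiv_Az_j$. So $x_i\in f(S\cup\{x_j\})$ would imply $x_i\in f(S\cup\{z_j\})$, and hence $x_i\in f'(S)$. This is impossible, since $u\setminus\{j\}$ has only $k-1$ elements above $i$.
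\end{proof}

For finite free sets we use the lemma twice, in opposite directions. The passage to blocks is that of Hajnal's proof for triples and of the Product Lemma of \cite{gw}.

\begin{theorem}\label{two}
Let $\kappa_0<\dots<\kappa_p$ and $\theta_0<\dots<\theta_q$ be good chains with $\kappa_p<\theta_0$. Then $(\theta_q,p+q+1,\kappa_0)\to m$ for every $m<\omega$.
\end{theorem}

\begin{proof}
Let $f$ be such a set mapping, extended by the empty set to the other finite subsets of $\theta_q$. Partition $\theta_q$ into blocks $C_\alpha$ $(\alpha<\theta_q)$ of size $\kappa_p$. For finite $w\subset\theta_q$, let $g(w)$ be the set of all $\beta$ such that $C_\beta$ meets $f(S)$ for some finite $S\subset\bigcup_{\alpha\in w}C_\alpha$. Then $|g(w)|\leq\kappa_p<\theta_0$.

Split $\theta_q$ into $m$ sets of full size, apply Lemma \ref{polar} to $g$, and reverse the numbering. We get distinct $\alpha_0,\dots,\alpha_{m-1}$ such that $\alpha_i\notin g\{\alpha_j:j\in u\}$ whenever $u\subset m\setminus\{i\}$ has at most $q$ elements below $i$. Now apply Lemma \ref{polar} to the blocks $C_{\alpha_j}$, intersecting the values of $f$ with their union. We get $x_j\in C_{\alpha_j}$ such that $x_i\notin f\{x_j:j\in u\}$ whenever $u\subset m\setminus\{i\}$ has at most $p$ elements above $i$.

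A set $u$ of size $p+q+1$ which omits $i$ has at most $p$ elements above $i$ or at most $q$ elements below $i$. So $\{x_j:j<m\}$ is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{zfc}]
For (a), split $\lambda_k$ into $\omega$ sets of full size and apply Lemma \ref{polar} to the chain $\lambda_0,\dots,\lambda_k$ with $J=\omega$. For (b), apply Theorem \ref{two} to the chains $\lambda_0,\dots,\lambda_{k-2}$ and $\lambda_{k-2}^+,\lambda_{k-2}^{++}$.
\end{proof}

The restriction to cardinals below $\mu^{+\omega}$ was used only for the covering condition. The sequence given by $\kappa_0=\mu$, $\kappa_{2i+1}=\kappa_{2i}^+$ and $\kappa_{2i+2}=(2^{\kappa_{2i+1}})^+$ is always a good chain. So Theorem \ref{zfc} holds without any restriction if $\lambda_i$ is replaced by $\kappa_i$, which has the same depth of exponentials.

\section{Set Mappings on Triples and 4-tuples}\label{ssmall}

Triples are the first case in which $\lambda_k$ can be smaller than the Erd\H os--Hajnal cardinal. Suppose for instance that $2^{\aleph_1}=2^{\aleph_2}=\aleph_3$. Then $\lambda_3(\aleph_1)=\aleph_5$. So every set mapping on the triples of $\omega_5$ with countable values has an infinite free set, however large $2^{\aleph_3}$ is. With the same arithmetic it is consistent that this fails on $\omega_4$.

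For 4-tuples, the counterexamples of \cite{ks,ms} do need a large power set.

\begin{corollary}\label{four}
Let $\mu$ be infinite. If $\lambda\geq(2^\mu)^{+3}$ or $\lambda>2^{\mu^{++}}$, then $(\lambda,4,\mu)\to m$ for every $m<\omega$. In particular, CH alone implies $(\aleph_4,4,\omega)\to m$ for every $m<\omega$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{two} to the chains $\mu,\mu^+,(2^\mu)^+$ and $(2^\mu)^{++},(2^\mu)^{+3}$, or to the chains $\mu,\mu^+$ and $\mu^{++},\mu^{+3},(2^{\mu^{++}})^+$.
\end{proof}

Both ends of the interval from $\lambda_{k-2}$ to $\lambda_{k-2}^{++}$ occur as thresholds. Under GCH the upper end is $\mu^{+k}$, which is necessary by the Kuratowski--Sierpi\'nski theorem. If $2^\mu=2^{\mu^{++}}$, then Corollary \ref{four} shows that the lower end already suffices for $k=4$. The smallest case left open is the following.

\begin{question}
Suppose that $2^{\aleph_0}\in\{\aleph_2,\aleph_3\}$ and $2^{\aleph_2}\geq\aleph_4$. Does $(\aleph_4,4,\omega)\to m$ hold for every $m<\omega$?
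\end{question}

Finally, consider infinite free sets for mappings with finite values, below $\aleph_\omega$. Theorem \ref{zfc}(a) with $\mu=\aleph_1$ gives them when $\lambda\geq\lambda_k(\aleph_1)$. The proof of Theorem \ref{con}(a), followed by Lemma \ref{shift} with $\kappa=\omega$, gives a counterexample with any prescribed continuum function when $\lambda<\lambda_{k-1}(\aleph_1)$.

\begin{question}
What is the exact threshold for $(\lambda,k,\omega)\to\omega$ when $k\geq3$?
\end{question}

\end{document}
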